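# A short proof that Exch is the terminal combinatorial twisted bialgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foissy proved that the sets of set compositions satisfying an exchange condition form a combinatorial twisted bialgebra $\mathbf{Exch}$, and that it is terminal among combinatorial twisted bialgebras with a $\{0,1\}$-valued character. We give a short, self-contained proof of both statements, over any field. The exchange condition says exactly that every deconcatenation of an indicator function is a simple tensor. This property is preserved by products and by morphisms, and it reduces the theorem to identities between functions on compositions.

## 1. Previous results and what is new

Aguiar, Bergeron and Sottile [1] proved that the quasisymmetric functions are terminal among graded connected Hopf algebras with a character. In linear species the same role is played by set compositions; see Aguiar and Mahajan [2, Theorem 11.23], and also [4, §5] and [3, Theorem 1.5.6].

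The problem changes when all maps must respect given bases, because a product of two compositions is a sum of several compositions. White obtained terminal objects in this setting for characters coming from Hopf submonoids [5] and for convex characters [6]. The exchange condition appears in [6] as the *flag exchange condition*.

The theorem for arbitrary $\{0,1\}$-valued characters is the central result of Foissy [3, Theorems 3.1.16 and 3.2.9]. His is the only proof I know. It verifies the bialgebra axioms on sets of compositions through nine preparatory statements, using quasi-shuffles and closure under coarsening. It then proves the universal property in six steps, with separate cases for vanishing coproducts and empty images, and an induction for uniqueness.

**What is new is the proof.** We obtain the bialgebra axioms, the existence of the universal morphism and its uniqueness from one criterion (Lemma 2) and one cancellation rule. The quasi-shuffles, the coarsening closure, the case analysis and the uniqueness induction all disappear. No result from the literature is used. In particular, the classical linear theorem is reproved in a few lines (Lemma 1).

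The map $\Theta$ used below occurs in [3, §3.2.4]. There it is shown to be a morphism *after* the theorem has been proved, and the maximality argument that follows contains one implication of Lemma 2. Our point is that one can start from $\Theta$ and deduce the whole theorem, even though $\Theta$ is not injective. The fact behind Lemma 2, that a $0/1$ matrix has rank at most one exactly when its support is a rectangle, is folklore.

## 2. Definitions and statement

Fix a field $\mathbb K$. All ground sets are finite, and maps between species commute with relabelling by bijections.

### Twisted bialgebras

A *connected twisted bialgebra* is a linear species $H$ with $H[\emptyset]=\mathbb K1$, with associative products and coassociative coproducts
$$H[X]\otimes H[Y]\to H[X\sqcup Y],\qquad \Delta_{S,T}:H[S\sqcup T]\to H[S]\otimes H[T].$$
For $a\in H[X]$, $b\in H[Y]$ and $X\sqcup Y=S\sqcup T$, they satisfy $1a=a1=a$, $\ \Delta_{\emptyset,X}a=1\otimes a$, $\ \Delta_{X,\emptyset}a=a\otimes1$, and
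$$\Delta_{S,T}(ab)=\Delta_{S\cap X,\,T\cap X}(a)\;\Delta_{S\cap Y,\,T\cap Y}(b),\tag{1}$$
where tensors are multiplied factor by factor. The counit is the identification $H[\emptyset]=\mathbb K$.

We write $\Delta_{Z_1,\dots,Z_k}$ for the iterated coproduct. It is the identity for $k=1$ and the counit for $k=0$. A *character* is a family of linear forms $f:H[X]\to\mathbb K$ with $f(1)=1$ and $f(ab)=f(a)f(b)$.

Let $B$ be a set species and $\mathbb KB$ its linearization. Call an element of $\mathbb KB[X_1]\otimes\dots\otimes\mathbb KB[X_k]$ a **monomial** if it is $0$ or a tensor $b_1\otimes\dots\otimes b_k$ of basis elements. The definitions of [3] then read as follows.

- A *combinatorial twisted bialgebra* (CTB) is a set species $B$ with $B[\emptyset]=\{1\}$ and a twisted bialgebra structure on $\mathbb KB$ whose products and coproducts send monomials to monomials.
- A *morphism of CTBs* is a morphism of twisted bialgebras sending monomials to monomials.
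- A character is *combinatorial* if its values on $B$ lie in $\{0,1\}$.

### Compositions

Let $\mathrm{Comp}[X]$ be the set of sequences of disjoint nonempty sets with union $X$. We write $(X)$ for the one-block composition, or for the empty sequence when $X=\emptyset$.

Write $\pi\rho$ for concatenation. For any set $S$, the restriction $\pi|_S$ is obtained by intersecting each block with $S$ and deleting empty blocks. Clearly
$$(\pi\rho)\sigma=\pi(\rho\sigma),\qquad (\pi|_S)|_T=\pi|_{S\cap T},\qquad(\pi\rho)|_S=(\pi|_S)(\rho|_S).\tag{2}$$

Call $I\subseteq\mathrm{Comp}[X]$ an **exchange set** if, for all $X=S\sqcup T$, all $\pi,\pi'\in\mathrm{Comp}[S]$ and all $\rho,\rho'\in\mathrm{Comp}[T]$,
$$\pi\rho\in I\ \text{ and }\ \pi'\rho'\in I\quad\Longrightarrow\quad\pi'\rho\in I .$$
This is automatic when $S$ or $T$ is empty.

Let $\mathbf{Exch}[X]$ be the set of nonempty exchange sets. Let $\mathbf{Exch}_+$ and $\mathbf{Exch}_-$ consist of those closed under refinement and under coarsening, respectively. Write $[I]$ for the basis vector of $\mathbb K\mathbf{Exch}$ indexed by $I$, and put $[\emptyset]=0$.

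For $I\subseteq\mathrm{Comp}[X]$, $J\subseteq\mathrm{Comp}[Y]$, with $X\cap Y=\emptyset$ and $X=S\sqcup T$, define
$$\begin{aligned}
I*J&=\{\pi\in\mathrm{Comp}[X\sqcup Y]:\ \pi|_X\in I,\ \pi|_Y\in J\},\\
L_SI&=\{\pi\in\mathrm{Comp}[S]:\ \pi\rho\in I\text{ for some }\rho\},\\
R_TI&=\{\rho\in\mathrm{Comp}[T]:\ \pi\rho\in I\text{ for some }\pi\}.
\end{aligned}$$
Foissy's operations are
$$[I][J]=[I*J],\qquad\Delta_{S,T}[I]=[L_SI]\otimes[R_TI],\qquad
\epsilon[I]=\begin{cases}1&\text{if }(X)\in I,\\0&\text{otherwise,}\end{cases}\tag{3}$$
with unit $[\mathrm{Comp}[\emptyset]]$.

**Theorem (Foissy).**

**(a)** *The operations (3) are well defined. They make $\mathbf{Exch}$ a commutative CTB with combinatorial character $\epsilon$, and $\mathbf{Exch}_+$ and $\mathbf{Exch}_-$ are sub-CTBs.*

**(b)** *For every CTB $B$ with a combinatorial character $f$, there is exactly one morphism of CTBs $\Gamma_f:B\to\mathbf{Exch}$ with $\epsilon\circ\Gamma_f=f$. For $b\in B[X]$ it is given by $\Gamma_f(b)=[C_f(b)]$, where*
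$$C_f(b)=\{(X_1,\dots,X_k)\in\mathrm{Comp}[X]:\ f^{\otimes k}\Delta_{X_1,\dots,X_k}(b)=1\}.$$

**(c)** *Every morphism of CTBs $B\to\mathbf{Exch}$ equals $\Gamma_f$ for exactly one combinatorial character $f$.*

## 3. The proof

### Functions on compositions

Let $F[X]$ be the space of functions $\mathrm{Comp}[X]\to\mathbb K$. Identify $F[S]\otimes F[T]$ with the functions on the finite set $\mathrm{Comp}[S]\times\mathrm{Comp}[T]$, and similarly for more factors. For $u\in F[X]$ and $v\in F[Y]$, put
$$(uv)(\pi)=u(\pi|_X)\,v(\pi|_Y),\qquad(\Delta_{S,T}u)(\pi,\rho)=u(\pi\rho),\qquad e(u)=u\big((X)\big).$$

**Lemma 1** (classical). *$F$ is a commutative connected twisted bialgebra with character $e$. For any connected twisted bialgebra $H$ with a character $f$, there is exactly one morphism $\varphi:H\to F$ with $e\circ\varphi=f$, namely*
$$\varphi(h)(\pi)=f^{\otimes k}\Delta_\pi(h),\qquad\pi=(Z_1,\dots,Z_k).\tag{4}$$

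*Proof.* By (2):

- both bracketings of $uvw$, for $w\in F[Z]$, give $u(\pi|_X)\,v(\pi|_Y)\,w(\pi|_Z)$;
- both double coproducts of $u$ give $u(\pi\rho\sigma)$;
- both sides of (1) give $u(\pi|_X\,\rho|_X)\,v(\pi|_Y\,\rho|_Y)$.

Commutativity and the unit and counit axioms are immediate. The form $e$ is a character because $(X\sqcup Y)|_X=(X)$.

By the definitions, $u(\pi)=e^{\otimes k}\Delta_\pi(u)$. Taking $u=\varphi(h)$ shows that a morphism with $e\circ\varphi=f$ must satisfy (4).

Conversely, define $\varphi$ by (4). It commutes with relabelling, preserves $1$ and satisfies $e\circ\varphi=f$. It preserves coproducts because $\Delta_{\pi\rho}=(\Delta_\pi\otimes\Delta_\rho)\Delta_{S,T}$ by coassociativity. For $a\in H[X]$ and $b\in H[Y]$, iterating (1) and applying $f$ to each factor gives
$$\varphi(ab)(\pi)=f^{\otimes k}\Delta_{Z_1\cap X,\dots,Z_k\cap X}(a)\cdot f^{\otimes k}\Delta_{Z_1\cap Y,\dots,Z_k\cap Y}(b).$$
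An empty block only inserts a tensor factor $1$, and $f(1)=1$. So the right side is $\varphi(a)(\pi|_X)\,\varphi(b)(\pi|_Y)$, as required. ∎

### The criterion

Write $\mathbf 1_I$ for the indicator function of $I$. A tensor is *simple* if it has the form $u\otimes v$; this includes $0$.

**Lemma 2.** *A set $I\subseteq\mathrm{Comp}[X]$ is an exchange set if and only if $\Delta_{S,T}\mathbf 1_I$ is simple for every $X=S\sqcup T$. In that case*
$$\Delta_{S,T}\mathbf 1_I=\mathbf 1_{L_SI}\otimes\mathbf 1_{R_TI}.\tag{5}$$

*Proof.* The function $\Delta_{S,T}\mathbf 1_I$ is the indicator of $\{(\pi,\rho):\pi\rho\in I\}$. The exchange condition says precisely that this set is the Cartesian product of its two projections, $L_SI$ and $R_TI$. This gives (5). Conversely, the support of a simple tensor $u\otimes v$ is the Cartesian product $\operatorname{supp}u\times\operatorname{supp}v$. ∎

### Proof of the Theorem

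**The operations are well defined.** Let $I$ and $J$ be nonempty exchange sets. By definition,
$$\mathbf 1_{I*J}=\mathbf 1_I\mathbf 1_J.\tag{6}$$
By (1), each coproduct of this function is a product of two simple tensors, and so is simple. Thus $I*J$ is an exchange set. It is nonempty, since it contains $\pi\rho$ for $\pi\in I$ and $\rho\in J$.

The sets $L_SI$ and $R_TI$ are both empty unless $I$ contains some $\pi_0\rho_0$ with $\pi_0\in\mathrm{Comp}[S]$. If it does, (5) gives
$$L_SI=\{\pi:\pi\rho_0\in I\},\qquad R_TI=\{\rho:\pi_0\rho\in I\}.\tag{7}$$
These are exchange sets: attach the fixed suffix $\rho_0$, or the fixed prefix $\pi_0$, and exchange in $I$.

**Cancellation.** Define the linear map
$$\Theta:\mathbb K\mathbf{Exch}\to F,\qquad[I]\mapsto\mathbf 1_I .$$
By (5) and (6), it preserves coproducts and products. It also preserves the unit, commutes with relabelling, and satisfies $e\circ\Theta=\epsilon$.

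The map $\Theta^{\otimes k}$ sends $[I_1]\otimes\dots\otimes[I_k]$ to the indicator of $I_1\times\dots\times I_k$. A Cartesian product of nonempty sets is nonempty and determines its factors. Hence:

> **(C)** Two monomials with the same image under $\Theta^{\otimes k}$ are equal.

**Part (a).** The operations (3) send monomials to monomials. Evaluate any axiom of a commutative twisted bialgebra on basis elements of $\mathbb K\mathbf{Exch}$. Its two sides are monomials, and their images under $\Theta$ are the two sides of the same axiom in $F$. By Lemma 1 and (C), the axiom holds. So $\mathbf{Exch}$ is a commutative CTB, $\Theta$ is a morphism of twisted bialgebras, and $\epsilon=e\circ\Theta$ is a combinatorial character.

Restriction and concatenation preserve the refinement order. So closure under refinement, or under coarsening, passes from $I$ and $J$ to $I*J$ and to the sets (7). Thus $\mathbf{Exch}_\pm$ are sub-CTBs.

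**Part (b), existence.** Let $\varphi:\mathbb KB\to F$ be the morphism (4), and let $b\in B[X]$. Each $\Delta_\pi(b)$ is a monomial, so $\varphi(b)$ takes values in $\{0,1\}$. That is, $\varphi(b)=\mathbf 1_{C_f(b)}$. Moreover
$$\Delta_{S,T}\,\varphi(b)=(\varphi\otimes\varphi)\,\Delta_{S,T}(b)$$
is simple, because $\Delta_{S,T}(b)$ is. By Lemma 2, $C_f(b)$ is an exchange set.

Therefore $\Gamma_f(b)=[C_f(b)]$ defines a linear map that sends monomials to monomials and satisfies $\Theta\circ\Gamma_f=\varphi$. For basis elements $a,b$, consider the equations
$$\Gamma_f(ab)=\Gamma_f(a)\Gamma_f(b),\qquad\Delta_{S,T}\Gamma_f(b)=(\Gamma_f\otimes\Gamma_f)\Delta_{S,T}(b).$$
They are equations between monomials, and they hold after applying $\Theta$ because $\varphi$ is a morphism. So they hold by (C). The same applies to the unit and to relabelling. Thus $\Gamma_f$ is a morphism of CTBs, and $\epsilon\circ\Gamma_f=e\circ\varphi=f$.

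**Part (b), uniqueness.** Let $\Gamma$ be a morphism of CTBs with $\epsilon\circ\Gamma=f$. Then $\Theta\circ\Gamma=\varphi=\Theta\circ\Gamma_f$ by Lemma 1, so $\Gamma=\Gamma_f$ by (C).

**Part (c).** Given $\Gamma$, the map $\epsilon\circ\Gamma$ is a combinatorial character. By (b), $\Gamma=\Gamma_f$ if and only if $f=\epsilon\circ\Gamma$. ∎

## 4. The two canonical morphisms

For completeness we deduce the two cases used throughout [3], namely Corollary 3.2.11 and Theorem 3.2.13 there. Call a basis element *discrete* if it is a product, possibly empty, of basis elements on singletons.

**Corollary.** *Let $B$ be a CTB. Let $f_-$ be $1$ on all basis elements, and let $f_+$ be the indicator of the discrete ones. Then $f_\pm$ are combinatorial characters, and $\Gamma_{f_\pm}$ is a morphism into $\mathbf{Exch}_\pm$.*

*Proof.* For $a\in B[X]$ and $b\in B[Y]$, equation (1) gives $\Delta_{X,Y}(ab)=a\otimes b$. So $ab\ne0$, and $f_-$ is a character. If $\pi'$ refines $\pi$, then $\Delta_{\pi'}$ is obtained from $\Delta_\pi$ by applying further coproducts to its factors. Hence $C_{f_-}(b)=\{\pi:\Delta_\pi b\neq0\}$ is closed under coarsening.

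By (1), an iterated coproduct of a discrete element distributes its singleton factors among the blocks. It is therefore a tensor of discrete basis elements. Together with $\Delta_{X,Y}(ab)=a\otimes b$, this shows that $ab$ is discrete exactly when $a$ and $b$ are, so $f_+$ is a character. It also shows that $C_{f_+}(b)$ is closed under refinement. ∎

**Remark.** Comparing whole tensors, rather than their separate factors, is what removes the case analysis. It also avoids a small slip in the third step of the proof of [3, Theorem 3.2.9]. That step asserts that $C_f(b')=L_SC_f(b)$ whenever $\Delta_{S,T}b=b'\otimes b''\ne0$ and $C_f(b)\neq\emptyset$.

This can fail. Take hypergraphs with disjoint union and induced subhypergraphs. Let $f$ be $0$ on hypergraphs having a one-vertex component $x$ with $\{x\}$ a hyperedge, and $1$ on all others. Let $b$ have vertices $1,2$ and hyperedges $\{1,2\},\{2\}$, and take $S=\{1\}$. Then $C_f(b)=\{(\{1,2\})\}$, so $L_SC_f(b)$ is empty, while $C_f(b')$ is not. The tensor identity still holds, because $C_f(b'')$ is empty and both sides are $0$.
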